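\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FT}{\mathsf{F}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\G}{\mathsf{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Koszul duality in all genera via graphs of even valence}
\author{Claude}
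\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every odd $k\geq 3$ the Koszul duality between the $k$-ary commutative and Lie operads persists in all genera, for graphs with at least one leg. This determines the associated graph homology in every genus and every positive arity.
\end{abstract}

\maketitle

\section{Introduction.}

Ginzburg and Kapranov \cite{GiK} call an operad Koszul when its bar construction, a complex of trees, has homology only in top degree. For such an operad the homology is again an operad, with an explicit quadratic presentation.

Getzler and Kapranov \cite{GeK} extended the bar construction from trees to graphs. Their Feynman transform includes the commutative, associative and Lie graph complexes of Kontsevich \cite{Ko}. All three operads are Koszul. In all three cases the homology spreads over many degrees as the genus grows, and it remains largely unknown. Stoll \cite{St} has sketched a Koszul duality theory for modular operads, which raises the problem of finding examples beyond the monomial ones. Is there a Koszul cyclic operad, with relations of associativity or Jacobi type, whose duality survives in every genus?

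We answer this question affirmatively for graphs with at least one leg. The examples are the totally commutative operads generated by one operation of odd arity $k\geq 3$.

\subsection{The duality: non-technical version.}

Take $k=3$. Consider connected graphs with $n$ labeled legs and $g$ loops in which every vertex has even valence at least $4$. They span a complex whose differential splits a vertex in two. The graphs of top degree are the $4$-valent ones. Splitting a $6$-valent vertex imposes a relation on them with ten terms, which is a ternary Jacobi identity. We show that when $n\geq 1$ the $4$-valent graphs modulo this relation account for all of the homology.

In genus $0$ there is a simple argument. Two legs of a tree are joined by a unique path. Removing the path leaves smaller trees, together with an ordered partition which records how they were attached. Ordered partitions form a complex with homology only in top degree, so one may argue by induction.

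In higher genus there is no preferred path, and a path may run into itself. We deal with the first difficulty by allowing arbitrary local systems of coefficients, since a homotopy class of paths can then be made part of the coefficients. For the second, we stop the path at its first self-intersection. Removing this segment leaves exactly one vertex of odd valence. By the handshake lemma, that vertex is still connected to a leg, and this is what allows the induction to continue.

\subsection{The duality: technical version.}

Fix an odd integer $k\geq 3$ and put $m=k-1$. For $2g-2+n>0$ let $\G_k(g,n)$ be the complex spanned by connected graphs with first Betti number $g$ and $n$ labeled legs, whose vertices have valence in
\[
\{m+2,\ 2m+2,\ 3m+2,\ \dots\}.
\]
A graph is oriented by an order of its edges up to even permutation. Its degree is its number of edges, and the differential contracts the edges which are not loops. The complex is zero unless $m$ divides $2g-2+n$. In that case the $(k+1)$-valent graphs have the largest possible degree
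\[
D(g,n)=g-1+\frac{2g-2+n}{m}.
\]
A local system $W$ assigns vector spaces to these graphs and isomorphisms to edge contractions (Subsection \ref{sec:local}). We write $\G_k(g,n;W)$ for the complex with coefficients in $W$.

\begin{theorem}\label{thm:main}
Let $k\geq 3$ be odd and let $n\geq 1$. For every genus $g$ and every local system $W$ of rational vector spaces,
\[
H_i(\G_k(g,n;W))=0\qquad\text{for } i\neq D(g,n).
\]
\end{theorem}

Taking $W=\det H_1$ gives the other standard orientation convention. Taking isotypic components for $S_n$ gives the hairy graph complexes.

Let $\Com_k$ be the cyclic operad of $k$-ary totally commutative algebras, extended by zero to a modular operad. Its Feynman transform $\FT(\Com_k)$ is the linear dual of $\G_k$. Let $\Lie_k$ be the twisted modular operad of $(k+1)$-valent graphs modulo the $k$-ary Jacobi identity (Subsection \ref{sec:operads}).

\begin{corollary}\label{cor:koszul}
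Let $k\geq 3$ be odd and let $n\geq 1$. The projection
\[
\FT(\Com_k)(g,n)\longrightarrow \Lie_k(g,n)
\]
is a quasi-isomorphism for every $g$. The complex $\FT(\Lie_k)(g,n)$ is acyclic for every $g\geq 1$.
\end{corollary}

Homology concentrated in one degree is determined by its Euler characteristic. Write $h_r$ and $p_r$ for the complete and power sum symmetric functions, $\ch$ for the Frobenius characteristic, and $\Exp$ and $\Log$ for the plethystic exponential and logarithm.

\begin{corollary}\label{cor:char}
Let $k\geq 3$ be odd, let $n\geq 1$, and suppose that $m$ divides $2g-2+n$. Then $(-1)^{D(g,n)}\ch \Lie_k(g,n)$ is the part of degree $n$ in the coefficient of $\hbar^{g-1}$ in
\[
\Log\left(\exp\Big(-\sum_{r\geq 1}\hbar^r\Big(\frac r2\frac{\partial^2}{\partial p_r^2}+\frac{\partial}{\partial p_{2r}}\Big)\Big)\,
\Exp\Big(\hbar^{-1}\sum_{r\geq 1}h_{rm+2}\Big)\right).
\]
\end{corollary}

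Theorem \ref{thm:main} is false for $k=2$, already for $(g,n)=(2,4)$ and trivial coefficients \cite{CGP}. It is also false for $n=0$ and suitable coefficients (Proposition \ref{prop:closed}). We do not decide the case $n=0$ with trivial coefficients, nor the case of even $k\geq 4$. In particular our Koszul property concerns the components of positive arity only.

The case $g=0$ is due to Hanlon and Wachs \cite{HW,Ha}. For $k=3$ these operads arise in the topology of the real moduli spaces of stable rational curves \cite{EHKR,KW}. The ten term relation also occurs in Merkulov's low-valence version of Kontsevich's complex; see \cite{BW,An}. A one-loop analogue of the Koszul property, for wheeled operads, was introduced in \cite{MMS}. Ward \cite{Wa} showed that the operad governing modular operads is Koszul, which is a different question from whether a given modular operad is.

Our proof uses two known tools. One is the shellability of rank selected Boolean lattices \cite{Bj}. The other is the cancellation argument at an external vertex of Lambrechts and Voli\'c \cite{LV}, which we reprove in Lemma \ref{lem:one}. Comparing graphs through the reduced paths in a fixed homotopy class is an idea from \cite{CV}. The new ingredient is the filtration of Subsection \ref{sec:filtration}.

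Section 2 sets up a class of graphs large enough for the induction. Section 3 describes the effect of cutting a graph along a path. Section 4 carries out the induction and deduces the statements above.

\subsection{Conventions}
Vector spaces are rational and need not be finite dimensional. Differentials of graph complexes contract edges and lower the degree by one. We write $\N=\{0,1,2,\dots\}$. Throughout, $m=k-1\geq 2$ is even.

\section{Background.}

\subsection{Graphs}
A graph consists of a finite set of vertices, a finite set of flags, a map sending each flag to its vertex, and a free involution on the flags. The orbits of the involution are the edges. Loops and parallel edges are allowed, and a graph may be disconnected or empty. The valence $\val(v)$ is the number of flags at $v$. We shall model legs by univalent vertices.

A \emph{set of labels} is a finite set $S$ each of whose elements is declared to be either \emph{terminal} or \emph{special}. Each special label $s$ has a \emph{type} $j(s)\in\{1,2,3,\dots\}$.

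\begin{definition}
An \emph{$S$-graph} is a graph $\Gamma$ with an injection of $S$ into its set of vertices. Vertices in the image are called labeled, and the others \emph{ordinary}. We require that
\begin{itemize}
\item a terminal vertex has valence $1$,
\item a special vertex of type $j$ has valence $j+me$ for some $e\in\N$,
\item an ordinary vertex has valence $m+2+me$ for some $e\in\N$.
\end{itemize}
The number $e$ is the \emph{excess} of the vertex; terminals have excess $0$. The sum of the excesses is denoted $\exc(\Gamma)$. The \emph{weight} of $\Gamma$ is
\[
\omega(\Gamma)=|E(\Gamma)|+\exc(\Gamma).
\]
\end{definition}

Isomorphisms of $S$-graphs preserve the labels. There are finitely many isomorphism classes of each weight.

An edge is \emph{contractible} if it is not a loop, neither endpoint is terminal, and at least one endpoint is ordinary. Contracting such an edge $e$ gives an $S$-graph $\Gamma/e$, in which the new vertex inherits the label of an endpoint if there was one. The excess goes up by one, so the weight is unchanged.

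\begin{definition}
An $S$-graph is \emph{good} if each of its connected components contains at least one terminal and at most one special vertex of odd type.
\end{definition}

If $e$ is contractible, then $\Gamma$ is good if and only if $\Gamma/e$ is good.

\subsection{Local systems and graph complexes}\label{sec:local}
A morphism of $S$-graphs $\Gamma\to\Gamma'$ consists of a set $A$ of edges of $\Gamma$ which can be contracted one after another, and an isomorphism $\Gamma/A\cong\Gamma'$. A \emph{local system} is a functor $W$ from $S$-graphs to vector spaces which takes every morphism to an isomorphism. We call $W$ good if it vanishes on all graphs which are not good.

Let $\det(\Gamma)$ be the top exterior power of the span of $E(\Gamma)$, placed in degree $|E(\Gamma)|$. Summing over isomorphism classes, define
\[
C(S;W)=\bigoplus_{\Gamma}\big(\det(\Gamma)\otimes W(\Gamma)\big)_{\Aut(\Gamma)}.
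\]
The differential is
\[
\partial(e_1\wedge\dots\wedge e_r\otimes x)=\sum_{e_i\text{ contractible}}(-1)^{i-1}\,e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_r\otimes W(\Gamma\to\Gamma/e_i)(x).
\]
This complex is the direct sum of its subcomplexes $C(S;W)^{\omega}$ of fixed weight. A graph of excess $e$ in $C(S;W)^\omega$ has degree $\omega-e$. The groups $\Aut(\Gamma)$ are finite, so $C(S;-)^\omega$ is an exact functor.

Suppose that $S$ consists of $n$ terminals and that $2g-2+n>0$. Connected $S$-graphs with first Betti number $g$ are the graphs of the introduction, the $n$ edges at the terminals being the legs. A local system on these graphs extends by zero to all $S$-graphs. The legs are ordered by their labels, and so
\begin{equation}\label{eq:shift}
\G_k(g,n;W)_i\cong C(S;W)_{i+n}.
\end{equation}
All the graphs involved have weight $D(g,n)+n$. If $n\geq1$ they are good.

\subsection{The operads $\Com_k$ and $\Lie_k$}\label{sec:operads}
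We use the language of \cite{GeK}. The space $\Com_k(g,n)$ is the trivial representation if $g=0$ and $n\in m+2+m\N$, and is zero otherwise. Composition along an edge joining two vertices is the identity of $\Q$, and composition along a loop is zero. The Feynman transform $\FT(\Com_k)$ is therefore the linear dual of $\G_k$. It is a $\mathfrak K$-twisted modular operad, and it is free if one forgets the differential.

Let $\Lie_k$ be the $\mathfrak K$-twisted modular operad generated by one $S_{k+1}$-invariant element $\lambda$ of genus $0$ and arity $k+1$, subject to the relation
\begin{equation}\label{eq:jacobi}
\sum_{\{A,B\}}\lambda_A\circ\lambda_B=0.
\end{equation}
The sum is over unordered partitions of $\{1,\dots,2k\}$ into two sets of size $k$. The term $\lambda_A\circ\lambda_B$ is the tree with one edge whose two vertices carry the legs $A$ and $B$. Up to a shift of degrees, the genus $0$ part of $\Lie_k$ governs the $k$-ary Lie algebras of \cite{HW}.

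A graph of excess one has one vertex of valence $2k$, and its other vertices have valence $k+1$. The sum of the splittings of that vertex is the relation \eqref{eq:jacobi}. Hence
\begin{equation}\label{eq:top}
\Lie_k(g,n)=H_{D(g,n)}(\G_k(g,n))^\ast .
\end{equation}

\subsection{Ordered partitions}
Let $j\geq 1$ and let $X$ be a set with $j+rm$ elements, where $r\in\N$. Define a complex $K_j(X)$ as follows. In degree $p$ it is spanned by the ordered partitions $(B_0,\dots,B_p)$ of $X$ with
\[
|B_0|\in j+m\N,\qquad |B_i|\in m+m\N\quad(1\leq i\leq p).
\]
The differential is the alternating sum of the ways to merge two consecutive blocks. We say that a partition of degree $p$ has excess $r-p$. Excess zero means that every block is as small as possible.

\begin{lemma}\label{lem:partitions}
The homology of $K_j(X)$ is concentrated in excess zero.
\end{lemma}

\begin{proof}
Send a partition to the chain of its $p$ proper initial unions
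\[
B_0\subset B_0\cup B_1\subset\dots\subset B_0\cup\dots\cup B_{p-1}.
\]
Up to a shift by one, this identifies $K_j(X)$ with the augmented chain complex of the order complex of the poset of subsets of $X$ whose size is one of $j,j+m,\dots,j+(r-1)m$. This is a rank selected subposet of a Boolean lattice. Boolean lattices are shellable, and rank selection preserves shellability \cite{Bj}. The reduced homology of the order complex is therefore concentrated in its top dimension $r-1$.
\end{proof}

\section{Cutting a graph along a path.}\label{sec:cut}

In this section $S$ contains a terminal and contains no special label of type $1$. We fix $s\in S$ by the following rule. If $S$ has special labels of odd type, then $s$ is one of them, so that $j(s)\geq 3$. Otherwise $s$ is a terminal. In either case:
\begin{equation}\label{eq:rule}
\parbox{0.8\textwidth}{in a good $S$-graph, every special vertex other than $s$ in the component of $s$ has even type.}
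\end{equation}

\subsection{Initial segments}
An edge path is \emph{reduced} if it never traverses an edge and then immediately traverses it backwards. Each homotopy class of paths between two vertices contains a unique reduced path. Let $\Omega(\Gamma)$ be the set of reduced paths of positive length which start at $s$ and end at a labeled vertex.

This set is not empty. If the component of $s$ is not a tree, it contains a non-trivial reduced loop at $s$. If it is a tree, it has a leaf other than $s$, and leaves are labeled.

Let $e$ be a contractible edge. For a path $w$, let $w/e$ be the path in $\Gamma/e$ obtained by omitting each traversal of $e$. If $w$ is reduced then so is $w/e$, because $e$ is not a loop. The map $\Gamma\to\Gamma/e$ is a homotopy equivalence and is bijective on labeled vertices. Thus $w\mapsto w/e$ is a bijection $\Omega(\Gamma)\to\Omega(\Gamma/e)$, and $\Q[\Omega]$ is a local system.

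\begin{lemma}\label{lem:lift}
Let $P$ be a reduced path of positive length starting at $s$, and let $e$ be a contractible edge which is not the last edge of $P$. A path $w\in\Omega(\Gamma)$ begins with $P$ if and only if $w/e$ begins with $P/e$.
\end{lemma}

\begin{proof}
The forward implication is clear. For the converse, note how a reduced path from $s$ is recovered from its image. One inserts $e$ between two consecutive edges exactly when the end of the first is not the start of the second in $\Gamma$. One inserts $e$ at the beginning exactly when the first edge does not start at $s$ in $\Gamma$. Applied to $P/e$, this procedure returns $P$, since $P$ does not end with $e$. If $w/e$ begins with $P/e$, the same procedure also returns an initial part of $w$.
\end{proof}

\begin{definition}
Let $w\in\Omega(\Gamma)$ have successive vertices $v_0=s,v_1,v_2,\dots$ and edges $e_1,e_2,\dots$. Let $\ell\geq 1$ be the least index such that $v_\ell$ is labeled or equals an earlier $v_i$. The \emph{initial segment} $P$ of $w$ is formed by its first $\ell$ edges, and $t=v_\ell$ is its \emph{tip}.

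Let $\Gamma-P$ be the graph obtained by deleting the edges of $P$ and keeping all vertices. The \emph{core} $N$ is the component of $t$ in $\Gamma-P$. A vertex of $P$ is \emph{inner} if it lies in $N$, and \emph{outer} otherwise.
\end{definition}

The vertices $v_0,\dots,v_{\ell-1}$ are distinct, and $v_1,\dots,v_{\ell-1}$ are ordinary. Since $w$ is reduced, the edges $e_1,\dots,e_\ell$ are distinct. Only the tip can occur twice on $P$, and the tip is inner. If $s$ is a terminal then it is outer. If $t$ is a terminal then $N=\{t\}$.

\subsection{The filtration}\label{sec:filtration}
Let $W$ be a local system. The complex $C(S;W\otimes\Q[\Omega])$ is a sum over isomorphism classes of pairs $(\Gamma,w)$ with $w\in\Omega(\Gamma)$. We filter it using three invariants of such a pair.

Define the \emph{mass} of a vertex of $\Gamma$ to be $\val(v)-2$ if $v$ is ordinary and $\val(v)$ if $v$ is labeled. Masses are positive, and they add when an edge is contracted. Put
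\begin{align*}
a(\Gamma,w)&=\text{the total mass of the vertices of $\Gamma$ which are not in $N$},\\
b(\Gamma,w)&=\text{the number of indices $0\leq i\leq\ell$ with $v_i\in N$},\\
c(\Gamma,w)&=\text{the number of flags of $\Gamma-P$ at outer vertices}.
\end{align*}
Call a vertex \emph{free} if it is ordinary and does not lie on $P$.

\begin{lemma}\label{lem:filtration}
Contracting a contractible edge $e$ does not increase the triple $(a,b,-c)$ in the lexicographic order. The triple is unchanged if and only if one of the following holds:
\begin{enumerate}
\item[(T1)] $e$ is not in $P$, one endpoint of $e$ is free, and the other is not an outer vertex;
\item[(T2)] $e$ is in $P$, and both endpoints of $e$ are outer.
\end{enumerate}
In these two cases the initial segment of $w/e$ is $P/e$.
\end{lemma}

\begin{proof}
Let $q\colon\Gamma\to\Gamma/e$ be the contraction. Write $P'$ and $N'$ for the initial segment and the core of $(\Gamma/e,w/e)$.

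\smallskip
\noindent\textbf{Case 1:} $e$ is not in $P$ and has a free endpoint. Then $q$ does not identify two vertices of $P$, and does not give a label to an ordinary vertex of $P$. So $P'=q(P)$, and $(\Gamma/e)-P'=(\Gamma-P)/e$. The components of the two complements correspond, so $a$ and $b$ are unchanged. If the other endpoint of $e$ is outer, then $c$ increases by the mass of the free endpoint. Otherwise $c$ is unchanged.

\smallskip
\noindent\textbf{Case 2:} $e$ is not in $P$ and has no free endpoint. One endpoint is ordinary, so it is $v_i$ for some $0<i<\ell$. The other endpoint is either $v_{i'}$ with $i'<\ell$ and $i'\neq i$, or a labeled vertex different from $s$. Put $r=\max(i,i')$ in the first case and $r=i$ in the second. Then $0<r<\ell$, and $P'$ consists of $e_1,\dots,e_r$.

The edges $e_{r+1},\dots,e_\ell$ lie in $(\Gamma/e)-P'$ and join the new tip $q(v_r)$ to $q(t)$. Hence $q(N)\subset N'$, and $a$ does not increase. Suppose that $a$ is unchanged. Masses are positive, so a vertex is mapped into $N'$ only if it lies in $N$. The new value of $b$ is then the number of $i\leq r$ with $v_i\in N$. This is smaller than the old value, which also counts $i=\ell$.

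\smallskip
\noindent\textbf{Case 3:} $e=e_i$ is in $P$. Here $\ell\geq 2$, since for $\ell=1$ both endpoints of $e_1$ are labeled. We claim that $P'=P/e$. If $i<\ell$, the vertices of $P/e$ before its end are distinct, all but the first are ordinary, and its end is still labeled or repeated. If $i=\ell$, then $v_{\ell-1}$ is identified with $t\neq v_{\ell-1}$, so it becomes labeled or repeated, and no earlier vertex does. This proves the claim.

It follows that $(\Gamma/e)-P'$ is obtained from $\Gamma-P$ by identifying $v_{i-1}$ with $v_i$. If exactly one of these vertices is inner, then $a$ decreases. If both are inner, then $a$ is unchanged and $b$ decreases by one. If both are outer, then $a$, $b$ and $c$ are unchanged.
\end{proof}

We call the contractions (T1) and (T2) \emph{tame}. The last edge of $P$ is never tame, because the tip is inner. By Lemma \ref{lem:filtration} the triple $(a,b,-c)$ defines a finite filtration of $C(S;W\otimes\Q[\Omega])^\omega$ by subcomplexes. We write $\operatorname{gr}C(S;W\otimes\Q[\Omega])$ for the associated graded complex. Its differential is the sum of the tame contractions.

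\subsection{The associated graded complex}
Given $(\Gamma,w)$, let $i_1<\dots<i_b=\ell$ be the indices of the inner vertices, and put $i_0=-1$. For $1\leq h\leq b$, the $h$-th \emph{run} is the possibly empty sequence of outer vertices $v_i$ with $i_{h-1}<i<i_h$. Let $X_h$ be the set of flags of $\Gamma-P$ at the vertices of this run. The \emph{frame} of $(\Gamma,w)$ records the following data:
\begin{itemize}
\item the numbers $b$ and $|X_1|,\dots,|X_b|$;
\item whether $s$ is inner or outer;
\item the label of $t$ if it has one, and otherwise the index $h<b$ with $t=v_{i_h}$.
\end{itemize}
Tame contractions preserve the frame. The associated graded complex is therefore a direct sum over frames.

The vertices of the $h$-th run divide $X_h$ into an ordered partition $\pi_h$. If $s$ is a terminal it carries no flag of $\Gamma-P$, and it does not contribute a block. Define
\[
K^{(h)}=\begin{cases}
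K_{j(s)-1}(X_1)&\text{if $h=1$ and $s$ is special and outer,}\\
\Q&\text{if $X_h=\emptyset$,}\\
K_m(X_h)&\text{otherwise.}
\end{cases}
\]
Here $\Q$ is spanned by the empty partition, in degree and excess zero. The partition $\pi_h$ is a basis element of $K^{(h)}$. Its excess is the sum of the excesses of the vertices in the run.

Next we define the \emph{cut graph} $\Gamma^\circ$. Start from $\Gamma-P$. Remove the outer vertices, and attach each flag in $X_1\sqcup\dots\sqcup X_b$ to a new terminal of its own. Remove $t$ if it is a terminal. Finally, make the remaining inner vertices special, with the following types.
\begin{center}
\begin{tabular}{l|c|c}
inner vertex & flags removed & type in $\Gamma^\circ$\\ \hline
ordinary, different from $t$ & $2$ & $m$\\
$t$, if it is ordinary & $3$ & $m-1$\\
$t$, if it is special and $t\neq s$ & $1$ & $j(t)-1$\\
$s$, if $t\neq s$ & $1$ & $j(s)-1$\\
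$s$, if $t=s$ & $2$ & $j(s)-2$
\end{tabular}
\end{center}
These types are positive, because $m\geq 2$, no label has type $1$, and $j(s)\geq 3$ when $s$ is special. Every vertex which survives keeps its excess. Hence
\begin{equation}\label{eq:excess}
\exc(\Gamma)=\exc(\Gamma^\circ)+\sum_{h}\exc(\pi_h),
\qquad
\omega(\Gamma^\circ)\leq\omega(\Gamma)-\ell<\omega(\Gamma).
\end{equation}
The next lemma is where we use that $m$ is even.

\begin{lemma}\label{lem:good}
If $\Gamma$ is good then $\Gamma^\circ$ is good.
\end{lemma}

\begin{proof}
The components of $\Gamma$ which do not contain $s$ are unchanged, so we may assume that $\Gamma$ is connected. By \eqref{eq:rule} and the table, every special vertex of $\Gamma^\circ$ other than $t$ has even type. Moreover $t$ has odd type, unless it was a terminal and has been removed. It remains to find a terminal in each component.

If $t$ has not been removed, then $N$ is a component of $\Gamma^\circ$, since it contains no outer vertex. In $N$ the vertex $t$ has odd valence, while the ordinary vertices and the other special vertices have even valence. The sum of the valences in $N$ is even, so $N$ contains a terminal.

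Any other component of $\Gamma^\circ$ contains no inner vertex. If it contained no new terminal, it would be a component of $\Gamma$ disjoint from $P$. This is impossible since $\Gamma$ is connected.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $W$ be a good local system. Up to a shift of degree, the summand of $\operatorname{gr}C(S;W\otimes\Q[\Omega])$ with a given frame is isomorphic to a complex
\begin{equation}\label{eq:piece}
\Big(C(S^\circ;W^\circ)\otimes K^{(1)}\otimes\dots\otimes K^{(b)}\Big)_{G},
\end{equation}
where $G$ is a finite group, $S^\circ$ is a set of labels and $W^\circ$ is a good local system. The isomorphism preserves total excess. The part of weight $\omega$ involves only $S^\circ$-graphs of weight less than $\omega$.
\end{proposition}

\begin{proof}
Equip each pair $(\Gamma,w)$ having the given frame with a numbering of each set $X_h$. Tame contractions preserve the sets $X_h$, so numbered pairs span a complex. The group $G=\prod_h S_{|X_h|}$ acts simply transitively on the numberings of a pair. The summand in question is thus the complex of $G$-coinvariants of the complex of numbered pairs. We identify the latter with the tensor product in \eqref{eq:piece}.

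The cut graph of a numbered pair is an $S^\circ$-graph, for a set of labels $S^\circ$ which depends only on the frame. Indeed, the new terminals are named by their runs and their numbers, and the inner vertices by their order along $P$.

Conversely, take any $S^\circ$-graph $\Delta$ and basis elements $\pi_h$ of the complexes $K^{(h)}$, and write $\pi=(\pi_1,\dots,\pi_b)$. Merge the new terminals in each block into one vertex. Restore $s$ and $t$ if they were terminals. Then insert a path through the blocks of $\pi_1$, the first inner vertex, the blocks of $\pi_2$, the second inner vertex, and so on, with its two ends as prescribed by the frame. The result is an $S$-graph $\Gamma(\Delta,\pi)$ with a path $P(\Delta,\pi)$ starting at $s$.

The vertices of this path which lie in the core are the prescribed inner vertices if and only if the following condition holds:
\begin{equation}\label{eq:star}
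\parbox{0.8\textwidth}{the prescribed inner vertices all lie in one component of $\Delta$, and this component contains no new terminal.}
\end{equation}
When $t$ is a terminal there is no condition. Note that \eqref{eq:star} does not involve $\pi$, and that it holds for $\Delta$ if and only if it holds for a contraction of $\Delta$.

Let $\Omega(\Delta,\pi)$ be the set of paths in $\Omega(\Gamma(\Delta,\pi))$ which begin with $P(\Delta,\pi)$. Each of them has $P(\Delta,\pi)$ as its initial segment. Cutting and rebuilding are therefore inverse equivalences between the groupoid of numbered pairs with the given frame and the groupoid of triples
\[
(\Delta,\pi,w),\qquad \Delta\text{ satisfying \eqref{eq:star}},\qquad w\in\Omega(\Delta,\pi).
\]
The ordinary vertices of $\Delta$ are the free vertices of $\Gamma(\Delta,\pi)$. So the contractions (T1) correspond exactly to the contractible edges of $\Delta$. The contractions (T2) correspond exactly to merging two consecutive blocks of some $\pi_h$.

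For $\Delta$ satisfying \eqref{eq:star}, put
\[
U(\Delta,\pi)=W(\Gamma(\Delta,\pi))\otimes\Q[\Omega(\Delta,\pi)].
\]
By Lemma \ref{lem:lift}, both kinds of tame contraction induce isomorphisms on $U$. Let $\bar\pi$ be the coarsest choice of partitions, in which each non-empty $X_h$ is a single block. Define $W^\circ(\Delta)=U(\Delta,\bar\pi)$ if $\Delta$ satisfies \eqref{eq:star} and $W^\circ(\Delta)=0$ otherwise. This is a local system on $S^\circ$-graphs. If $W^\circ(\Delta)\neq 0$, then $\Delta$ is the cut graph of a pair whose underlying graph is good. Hence $W^\circ$ is good by Lemma \ref{lem:good}.

Contracting all edges between consecutive blocks gives an isomorphism $U(\Delta,\pi)\cong W^\circ(\Delta)$. By functoriality, it turns the maps induced by (T1) into the structure maps of $W^\circ$, and the maps induced by (T2) into identities.

Finally, the edges of $\Gamma(\Delta,\pi)$ are of three kinds: the edges of $\Delta$, the edges between consecutive blocks, and the remaining edges of the path. The number of edges of the third kind depends only on the frame. The edges of the last two kinds are ordered along the path. The corresponding factorization of $\det(\Gamma(\Delta,\pi))$ identifies the sum of the tame contractions with the differential of the tensor product. The assertions about excess and weight are \eqref{eq:excess}.
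\end{proof}

\section{Proof of the main results.}

\subsection{Vertices of type one}
Cutting may create a special vertex of type $1$, and such vertices were excluded in Section \ref{sec:cut}. They are removed by the argument of Lambrechts and Voli\'c \cite{LV}.

\begin{lemma}\label{lem:one}
Suppose that $S$ has a special label $s$ of type $1$, and let $W$ be a good local system. Then $C(S;W)^\omega$ is quasi-isomorphic to a direct sum of complexes $C(S';W')^{\omega-1}$, shifted up by one degree, in which each $W'$ is good.
\end{lemma}

\begin{proof}
Divide the $S$-graphs into three classes:
\begin{enumerate}
\item[(A)] $s$ has valence greater than $1$;
\item[(B)] $s$ has valence $1$ and its neighbor is ordinary;
\item[(C)] $s$ has valence $1$ and its neighbor is labeled.
\end{enumerate}
Class (C) spans a subcomplex. In the quotient by this subcomplex, class (A) spans a subcomplex. The component of the differential from (B) to (A) contracts the edge at $s$.

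This contraction is an equivalence between the groupoids of graphs of classes (B) and (A). Its inverse moves all $1+me$ flags of $s$ to a new ordinary vertex and joins that vertex to $s$. The new vertex has valence $2+me$ with $e\geq 1$, as required. Since $W$ is a local system, the component of the differential from (B) to (A) is an isomorphism. So the quotient is acyclic.

The subcomplex (C) is a direct sum over the possible neighbors $t\in S$ of $s$. If $t$ is a terminal, then $s$ and $t$ form a component with one edge, which we delete. If $t$ is special of odd type, the graphs are not good and the summand is zero. If $t$ is special of even type, we delete $s$ and its edge, and give $t$ the type $j(t)-1\geq 1$.

In the first and third cases the deletion is an equivalence with the category of all $S'$-graphs, for the resulting set of labels $S'$. It preserves the excess and removes one edge. It also takes good graphs to good graphs. In the third case this holds because the component keeps its terminals, and $t$ replaces $s$ as its only special vertex of odd type. Transporting $W$ along the equivalence gives $W'$.
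\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:good}
For every set of labels $S$, every good local system $W$ and every $\omega$, the homology of $C(S;W)^\omega$ is concentrated in degree $\omega$, that is, in excess zero.
\end{theorem}

\begin{proof}
We use induction on $\omega$, for all $S$ and $W$ at once. The complex lies in degrees $0,\dots,\omega$, so there is nothing to prove for $\omega=0$. Let $\omega\geq 1$.

If $S$ has no terminal, no non-empty $S$-graph is good and the complex is zero. If $S$ has a special label of type $1$, the claim follows from Lemma \ref{lem:one} and the inductive hypothesis. Otherwise Section \ref{sec:cut} applies.

Consider first the coefficients $W\otimes\Q[\Omega]$. In the part of \eqref{eq:piece} of weight $\omega$, the first factor has homology only in excess zero by the inductive hypothesis. The other factors have homology only in excess zero by Lemma \ref{lem:partitions}. The K\"unneth theorem and the exactness of $G$-coinvariants give the same conclusion for \eqref{eq:piece}. Since the filtration is finite,
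\begin{equation}\label{eq:paths}
H_i\big(C(S;W\otimes\Q[\Omega])^\omega\big)=0\qquad\text{for all $i<\omega$ and all good $W$.}
\end{equation}

The sets $\Omega(\Gamma)$ are non-empty. Sending every path to $1$ therefore gives an exact sequence of good local systems
\[
0\longrightarrow W_1\longrightarrow W\otimes\Q[\Omega]\longrightarrow W\longrightarrow 0.
\]
By \eqref{eq:paths}, the connecting map
\[
H_i(C(S;W)^\omega)\longrightarrow H_{i-1}(C(S;W_1)^\omega)
\]
is injective for $i<\omega$. Repeat the argument with $W_1$ in place of $W$. After $i+1$ steps, $H_i(C(S;W)^\omega)$ is embedded in the homology in degree $-1$ of a graph complex. Hence it is zero.
\end{proof}

\subsection{Graphs without legs}
The following shows that the hypothesis $n\geq 1$ cannot be dropped from Theorem \ref{thm:main}.

\begin{proposition}\label{prop:closed}
Suppose that $2g-2$ is a multiple of $m$ greater than $m$. There is a local system $W$ with $H_g(\G_k(g,0;W))\neq 0$, although $g<D(g,0)$.
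\end{proposition}

\begin{proof}
Let $W(\Gamma)$ be the linear dual of the space of rational differential $g$-forms on $H_1(\Gamma;\Q)$. Each edge $e$ determines, up to sign, a linear function $x_e$ on $H_1(\Gamma;\Q)$, namely the coefficient of $e$ in a cycle. A graph whose vertices all have even valence has no separating edge. So $x_e\neq 0$, and $d\log x_e$ is well defined.

The lowest degree of the complex is $g$, and it is supported on the graph with one vertex. In this degree define a non-zero functional by
\[
e_1\wedge\dots\wedge e_g\otimes\phi\longmapsto\phi(d\log x_{e_1}\wedge\dots\wedge d\log x_{e_g}).
\]
Consider a graph with two vertices and edges $e_0,\dots,e_g$. The functions $x_{e_0},\dots,x_{e_g}$ are non-zero and linearly dependent, so they satisfy the Orlik--Solomon relation \cite{OS}
\[
\sum_{i=0}^g(-1)^i\bigwedge_{r\neq i}d\log x_{e_r}=0.
\]
If $e_i$ is a loop, the other functions all vanish on that loop, so they are dependent and the $i$-th term is zero. The relation therefore says that the functional vanishes on boundaries.
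\end{proof}

\subsection{Proofs of the statements in the introduction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ consist of $n\geq 1$ terminals, and extend $W$ by zero. The extension is good and is supported in weight $D(g,n)+n$. The result follows from Theorem \ref{thm:good} and \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:koszul}]
The first statement is Theorem \ref{thm:main} for $W=\Q$, combined with \eqref{eq:top}.

In a connected graph with at least one leg, every vertex has positive valence. Filter by the number of edges and apply the first statement at each vertex. This shows that the induced map
\[
\FT(\Lie_k)(g,n)\longrightarrow\FT(\FT(\Com_k))(g,n)
\]
is a quasi-isomorphism for $n\geq 1$. The double Feynman transform of a modular operad with finite dimensional components is quasi-isomorphic to that modular operad \cite[Section 5]{GeK}. The second statement follows, since $\Com_k(g,n)=0$ for $g\geq 1$.
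\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
For a collection $\mathcal A$ of finite dimensional complexes of $S_n$-representations, put
\[
\operatorname{CCh}(\mathcal A)=\sum_{g,n,i}(-1)^i\hbar^{g-1}\ch\mathcal A(g,n)_i .
\]
Getzler and Kapranov \cite[Section 8]{GeK} prove that for a modular operad $\mathcal A$,
\[
\operatorname{CCh}(\FT\mathcal A)=\Log\big(\exp(-L)\Exp(\operatorname{CCh}(\mathcal A))\big),
\qquad
L=\sum_{r\geq 1}\hbar^r\Big(\frac r2\frac{\partial^2}{\partial p_r^2}+\frac{\partial}{\partial p_{2r}}\Big).
\]
We have $\operatorname{CCh}(\Com_k)=\hbar^{-1}\sum_{r\geq 1}h_{rm+2}$. By Corollary \ref{cor:koszul}, for $n\geq 1$ the term of type $(g,n)$ in $\operatorname{CCh}(\FT(\Com_k))$ is $(-1)^{D(g,n)}\hbar^{g-1}\ch\Lie_k(g,n)$.
\end{proof}

\begin{remark}
The operad $\Lie_k$ is non-zero in arbitrarily large genus, even for a fixed number of legs. Put $r=m/2+1\geq 2$. Take vertices $1,\dots,V$ with $V>2r$, and join two of them when they differ by at most $r$. Add $r(r+1)$ labeled legs so that every vertex has valence $2r=k+1$. The first $r$ vertices carry legs, so an automorphism fixes them, and then it fixes $r+1,r+2,\dots$ in turn. The graph is therefore non-zero in $\G_k$. Every edge lies in a triangle, so every contraction creates two parallel edges and vanishes. The graph is thus a non-zero cycle of top degree.
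\end{remark}

\end{document}
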